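# Bridge index and meridional rank of positive braids with a half twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Himeno proved that the bridge index equals the braid index for every knot that is the closure of a positive braid containing a full twist. We show that a half twist suffices, and we give a formula for the common value. We also strengthen the conclusion of his theorem: the closure of a positive $n$-braid with a full twist, knot or link, has meridional rank $n$. This proves the meridional rank conjecture for all twist positive links, and in particular for all Lorenz knots.

## 1. Introduction

The *meridional rank* $\operatorname{mr}(L)$ of a link $L\subset S^3$ is the least number of meridians that generate $\pi_1(S^3\setminus L)$. One always has
$$\operatorname{mr}(L)\le \operatorname{bridge}(L)\le \operatorname{braid}(L).\tag{1}$$
The meridional rank conjecture of Cappell and Shaneson [Ki, Problem 1.11] says that the first inequality is always an equality. Krishna and Morton [KM] conjectured that the second is an equality for positive braid knots.

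The half twist in the braid group $B_n$, $n\ge2$, is
$$\Delta=\Delta_n=(\sigma_1\cdots\sigma_{n-1})(\sigma_1\cdots\sigma_{n-2})\cdots(\sigma_1).\tag{2}$$
It satisfies $\sigma_i\Delta=\Delta\sigma_{n-i}$. A positive braid *contains a half twist* if it equals $\Delta\gamma$ with $\gamma$ positive. It is *twist positive* if it equals $\Delta^2\gamma$ with $\gamma$ positive.

### Previous results

The closure of a twist positive $n$-braid has braid index $n$, by the Morton–Franks–Williams (MFW) inequality [FW, Mo]. Krishna and Morton [KM] showed that its bridge index is also $n$ when it is an L-space knot. Himeno [H], using [FK] and [JMZ], proved this for all twist positive knots. He also treated knots that are closures of $(\sigma_1\cdots\sigma_{n-1})^{nk+1}\alpha$, with $k\ge1$ and $\alpha$ quasipositive. His lower bound depends only on the concordance class. To my knowledge, this is the strongest general result on the positive braid conjecture of [KM].

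The meridional rank conjecture is known for a number of families. These include torus links [RZ], links of meridional rank two [BZ], and iterated torus knots and other knots with graph manifold exterior [CH, BDJW]. They also include several families with large Coxeter quotients [BBK, BKP]. See [GGLW] for recent work on iterated Whitehead doubles. I know of no earlier result covering all twist positive knots, or all Lorenz knots.

### New results

Let $\gamma=\sigma_{i_1}\cdots\sigma_{i_l}$ be a positive word. Start with the list $(1,\dots,n)$. For $s=1,\dots,l$, swap the entries in positions $i_s$ and $i_s+1$ if they are in increasing order, and otherwise do nothing. The final list $(w(1),\dots,w(n))$ is the *Demazure product* $w$ of $\gamma$. Put
$$r_w(a,b)=\#\{p\le a: w(p)\le b\},\qquad d(\gamma)=\max_{0\le a\le n}r_w(a,n-a).$$
Then $0\le d(\gamma)\le n/2$. We have $d(\gamma)=0$ exactly when $w=(n,\dots,1)$, which holds, for example, if $\gamma$ begins with $\Delta$.

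**Theorem A.** *Let the knot $K$ be the closure of $\Delta_n\gamma$, where $\gamma$ is a positive word. Then*
$$\operatorname{bridge}(K)=\operatorname{braid}(K)=n-d(\gamma).$$
*Every knot smoothly concordant to $K$ has bridge index at least $n-d(\gamma)$.*

Call a positive word *sharp* if it can be obtained from the empty word by the following moves:

- inserting a square $\sigma_i^2$;
- replacing a letter $\sigma_i$ by $\sigma_i^2$;
- applying a braid relation.

González-Meneses and Manchón [GM] proved that these are exactly the positive words for which the MFW bound equals the number of strands. We use only the definition.

**Theorem B.** *Let $L$ be the closure of a sharp positive $n$-braid word, some power of which contains a half twist. Then*
$$\operatorname{mr}(L)=\operatorname{bridge}(L)=\operatorname{braid}(L)=n.$$
*In particular, this holds for the closure of $\Delta_n\gamma$ whenever $\gamma$ is positive and $d(\gamma)=0$. Hence it holds for every twist positive link on $n$ strands.*

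Lorenz knots are twist positive [BW], so they all satisfy the meridional rank conjecture. The twisted torus knots $T(p,q;r,s)$ with $0<r<p<q$ and $s\ge0$, considered in [H], have meridional rank $p$.

The proof of Theorem A also gives a common generalization of Himeno's two families.

**Theorem C.** *Let the knot $K$ be the closure of $\Delta_n^2\gamma$, where $\gamma$ is quasipositive, that is, a product of conjugates of the $\sigma_i$. Then $\operatorname{bridge}(K)=\operatorname{braid}(K)=n$, and every knot smoothly concordant to $K$ has bridge index at least $n$.*

**Examples.** (a) Let $\gamma=\sigma_1^{a_1}\cdots\sigma_{n-1}^{a_{n-1}}$ with all $a_i\ge1$. Then $w=(2,\dots,n,1)$ and $d(\gamma)=\lfloor (n-1)/2\rfloor$. Whenever $\Delta_n\gamma$ closes to a knot, its bridge and braid index are therefore $\lfloor n/2\rfloor+1$.

(b) Let $X=\sigma_2\sigma_1\sigma_3\sigma_2$. The $(2,9)$-cable of the trefoil is the closure of
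$$\Delta_4X^2\sigma_1=\Delta_4^2\,\sigma_2\sigma_1(\sigma_3\sigma_2\sigma_3^{-1}),$$
and $d(X^2\sigma_1)=0$. So all three theorems apply to it. It has braid index $4$ and slice genus $6$, and the only such knot in Himeno's two families is $T(4,5)$. Thus each theorem applies to knots outside those families.

We do not settle the Krishna–Morton conjecture for all positive braids, and we do not determine the meridional rank when $d(\gamma)>0$.

Section 2 proves Theorem B by linear algebra. Sections 3 and 4, which are independent of Section 2, prove Theorems A and C.

We use two standard facts throughout. Positive words that represent the same braid are related by braid relations [Ga]. The same is true of reduced words that represent the same permutation [BB].

## 2. Meridional rank

We will construct, for some $h\ge1$, a representation of the link group of dimension $nh$. Each meridian will differ from the identity by an operator of rank $h$, and some group element will not have $1$ as an eigenvalue. This forces $\operatorname{mr}(L)\ge n$.

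For $h=1$ this kind of bound is familiar from Cornwell's augmentation rank [Co]. Allowing $h>1$ means that we need only a periodic point of a certain self-map of a finite set, and such a point always exists.

Chains of flags attached to positive braids are classical [De]. The frames below are modelled on Stokes gradings [Bo], and the map $\Phi$ was suggested by the Donaldson–Thomas transformation studied in [SW]. No result from these papers is needed.

### Galleries and frames

Let $E=\mathbb F_2^n$. A *flag* is a chain $0=F_0\subset F_1\subset\dots\subset F_n=E$ with $\dim F_p=p$. Write $F\xrightarrow{i}F'$ if $F_i\ne F_i'$ and $F_p=F'_p$ for all $p\ne i$. A *gallery* of type $\beta=\sigma_{i_1}\cdots\sigma_{i_l}$ is a sequence
$$F(0)\xrightarrow{i_1}F(1)\xrightarrow{i_2}\cdots\xrightarrow{i_l}F(l).$$
It is *closed* if $F(l)=F(0)$.

A *frame* is an ordered tuple of lines $(L_1,\dots,L_n)$ whose direct sum is $E$. Its *flag* is given by $F_p=L_1+\dots+L_p$. If this flag satisfies $F\xrightarrow{i}F'$, define
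$$L'_i=(L_i+L_{i+1})\cap F'_i,\qquad L'_{i+1}=L_i,\qquad L'_p=L_p\quad(p\ne i,i+1).\tag{3}$$
The plane $L_i+L_{i+1}$ maps isomorphically onto $F_{i+1}/F_{i-1}$. So $L_i'$ is a line different from $L_i$, and
$$L_i'+L_{i+1}'=L_i+L_{i+1}.\tag{4}$$
Thus $(L'_1,\dots,L'_n)$ is a frame with flag $F'$. Composing these steps along a gallery gives its *transport map*, from frames with flag $F(0)$ to frames with flag $F(l)$. This map need not be injective.

**Lemma 2.1.** *Suppose the words $\beta$ and $\beta'$ differ by a braid relation. For every gallery of type $\beta$ there is a gallery of type $\beta'$ with the same endpoints and the same transport map.*

*Proof.* For $\sigma_i\sigma_j=\sigma_j\sigma_i$ with $|i-j|\ge2$, change the two subspaces in the other order. The two steps (3) involve disjoint positions, so they commute.

Now consider $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. Only the lines $L_i,L_{i+1},L_{i+2}$ change. Their sum is constant and maps isomorphically onto $F_{i+2}/F_{i-1}$. We may therefore work in the projective plane of this quotient, where a flag is an incident point and line.

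Galleries of the two types from $(p,\ell)$ to $(p',\ell')$ must be
$$(p,\ell),\ (q,\ell),\ (q,\ell'),\ (p',\ell')\qquad\text{and}\qquad (p,\ell),\ (p,\ell''),\ (p',\ell''),\ (p',\ell'),$$
where $q=\ell\cap\ell'$ and $\ell''$ joins $p$ to $p'$. Each exists if and only if $p\notin\ell'$ and $p'\notin\ell$. They transport a frame $(p,a,b)$, which has $a\in\ell$, as follows:
$$(p,a,b)\mapsto(q,p,b)\mapsto(q,*,p)\mapsto(p',q,p),$$
$$(p,a,b)\mapsto(p,*,a)\mapsto(p',p,a)\mapsto(p',q,p).$$
The results agree. ∎

**Lemma 2.2.** *If $\beta$ is sharp, there is a closed gallery of type $\beta$.*

*Proof.* This is clear for the empty word, so we check the three moves. There are exactly three subspaces strictly between $F_{i-1}$ and $F_{i+1}$. To insert $\sigma_i^2$, change $F_i$ and change it back. To double a step $F\xrightarrow{i}F'$, pass through the third subspace. For a braid relation, use Lemma 2.1. ∎

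**Lemma 2.3.** *Suppose $\beta^k$ contains a half twist. Then the transport map $T$ of any closed gallery of type $\beta$ has a unique fixed point.*

*Proof.* First consider a gallery whose type is the word (2). During the block $\sigma_1\cdots\sigma_{p-1}$, the line in position $1$ moves unchanged to position $p$, and later blocks do not touch it. At every moment, the line in position $1$ is the first subspace of the current flag. So the gallery determines all $n$ final lines, and its transport map is constant.

The map $T^k$ is the transport map of a gallery of type $\beta^k$. By Lemma 2.1, it is also the transport map of a gallery whose type begins with (2). Hence $T^k$ is constant, say with value $Z$. Then $T(Z)=T(T^k(Z))=T^k(T(Z))=Z$. Any fixed point of $T$ is fixed by $T^k$, so it equals $Z$. ∎

The last ingredient is a block version of the classical Killing–Coxeter formula for a product of reflections.

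**Lemma 2.4.** *Let $P$ be an endomorphism of a vector space, and let $e_1,\dots,e_n$ be idempotents with $\bigcap_p\ker e_p=0$. Assume*
$$e_pe_q=0\quad(q<p),\qquad e_pPe_q=0\quad(q>p).$$
*Then the operators $X_p=1+e_p(P-1)$ satisfy $X_1X_2\cdots X_n=P$.*

*Proof.* We have $e_pX_q=e_p$ for $q<p$. We also have $e_pX_p=e_pP$, and $e_pPX_q=e_pP$ for $q>p$. Hence $e_p(X_1\cdots X_n-P)=0$ for every $p$. ∎

### Proof of Theorem B

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_l}$ be sharp, and suppose some power of $\beta$ contains a half twist. Let $\beta^*$ be the word obtained by replacing each $\sigma_i$ with $\sigma_{n-i}$. Since $\beta^*=\Delta\beta\Delta^{-1}$, the same power of $\beta^*$ contains a half twist.

**Step 1: a periodic sequence of frames.** Let $\mathcal G(\beta)$ be the finite set of closed galleries of type $\beta$. It is nonempty by Lemma 2.2. By Lemma 2.3, each $G\in\mathcal G(\beta)$ carries a unique sequence of frames $(L_1(s),\dots,L_n(s))$, indexed by $s\in\mathbb Z/l$, that obeys (3).

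Consider the flags of the reversed frames $(L_n(s),\dots,L_1(s))$. By (3) and (4), at a letter $\sigma_i$ only the subspace $L_{i+1}+\dots+L_n$, of dimension $n-i$, can change. It does change, because afterwards it contains the old $L_i$. So these flags form a closed gallery $\Phi(G)$ of type $\beta^*$.

The same construction maps $\mathcal G(\beta^*)$ to $\mathcal G(\beta)$. The composite self-map of the finite set $\mathcal G(\beta)$ has a periodic point, of some period $h\ge1$. We obtain frames
$$(L^j_1(s),\dots,L^j_n(s)),\qquad j\in\mathbb Z/2h,\quad s\in\mathbb Z/l.$$
They obey (3) along a closed gallery of type $\beta$ when $j$ is even, and of type $\beta^*$ when $j$ is odd. For all $j$ and $p$, and at every $s$, they satisfy
$$L^{j}_1+\dots+L^{j}_p=L^{j-1}_{n}+\dots+L^{j-1}_{n+1-p}.\tag{5}$$

**Step 2: projections.** For even $j$, and at each $s$, put
$$M^j_p=L^{j-1}_{n+1-p},\qquad H^j_p=\sum_{q\ne p}M^j_q.$$
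Applying (5) with upper indices $j$ and $j+1$ gives
$$L_1^j+\dots+L_p^j=M_1^j+\dots+M_p^j,\qquad L^j_p+\dots+L^j_n=M^{j+2}_p+\dots+M^{j+2}_n.\tag{6}$$
By the first equation, $L_p^j$ lies in $M_1^j+\dots+M_p^j$ but not in $M_1^j+\dots+M_{p-1}^j$. So it is complementary to the hyperplane $H^j_p$.

Let $e^j_p=e_p^j(s)$ be the projection of $E$ onto $L_p^j$ with kernel $H_p^j$. Then $\bigcap_p\ker e^j_p=0$, and (6) gives
$$e^j_pe^j_q=0\quad(q<p),\qquad e^{j+2}_pe^j_q=0\quad(q>p).\tag{7}$$

Let $i=i_s$. The frames with upper index $j-1$ undergo the step $\sigma_{n-i}$ between $s-1$ and $s$. Therefore $M^j_i(s)=M^j_{i+1}(s-1)$, while $M^j_i+M^j_{i+1}$ and the other $M^j_p$ are unchanged. It follows that $H^j_{i+1}(s)=H^j_i(s-1)$, and that $H^j_p$ is unchanged for $p\neq i,i+1$. By (3), the lines $L^j_p$ behave in the same way. Hence
$$e^j_{i+1}(s)=e^j_i(s-1),\qquad e^j_p(s)=e^j_p(s-1)\quad(p\ne i,i+1).\tag{8}$$

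**Step 3: the representation.** Choose a field $\mathbb K\supset\mathbb F_2$ and an element $z\in\mathbb K^\times$ with $z^h\ne1$. Let $\mathcal E$ be the direct sum of $h$ copies of $E\otimes\mathbb K$, indexed by the even $j\in\mathbb Z/2h$. Let $P$ map the $j$-th copy to the $(j+2)$-th copy by $z$ times the identity. Since $P^h=z^h$, both $P$ and $P-1$ are invertible. Put
$$e_p(s)=\bigoplus_j e^j_p(s),\qquad X_p(s)=1+e_p(s)(P-1).$$
By (7) and Lemma 2.4,
$$X_1(s)\cdots X_n(s)=P\qquad\text{for every }s.\tag{9}$$
In particular, every $X_p(s)$ is invertible. With $i=i_s$, equation (8) gives
$$X_{i+1}(s)=X_i(s-1),\qquad X_p(s)=X_p(s-1)\quad(p\ne i,i+1).$$
Comparing (9) at $s-1$ and at $s$ now gives
$$X_i(s)=X_i(s-1)\,X_{i+1}(s-1)\,X_i(s-1)^{-1}.$$
These are the Wirtinger relations of the closed braid diagram. So $\pi=\pi_1(S^3\setminus L)$ acts on $\mathcal E$, with the Wirtinger meridians acting by the $X_p(s)$.

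**Step 4: counting dimensions.** Each $X_p(s)-1$ has rank $h$. Every meridian $\mu$ is conjugate to a Wirtinger meridian or its inverse, so $\dim(\mu-1)\mathcal E=h$.

Suppose that meridians $\mu_1,\dots,\mu_k$ generate $\pi$, and let $\mathcal E'=\sum_a(\mu_a-1)\mathcal E$. This subspace is $\pi$-invariant, and $\pi$ acts trivially on $\mathcal E/\mathcal E'$. By (9), some element of $\pi$ acts as $P$. Hence $\mathcal E'\supset(P-1)\mathcal E=\mathcal E$, and so $kh\ge nh$. Thus $\operatorname{mr}(L)\ge n$, and (1) gives the first assertion.

**Step 5: the case $d(\gamma)=0$.** The word $\gamma\Delta$ contains a half twist and has the same closure as $\Delta\gamma$. It remains to show that it is sharp.

Let $\gamma_s$ consist of the first $s$ letters of $\gamma$, and let $w_s$ be its Demazure product. Let $\rho_s$ be the subword of letters that caused a swap. It is a reduced word for $w_s$. Write $\bar\rho_s$ for its reverse. We show by induction that $\gamma_s\bar\rho_s$ is sharp. Let $\sigma_i$ be the $s$-th letter of $\gamma$.

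If this letter causes a swap, then $\gamma_s\bar\rho_s=\gamma_{s-1}\sigma_i^2\bar\rho_{s-1}$, which arises by inserting a square.

Otherwise $w_{s-1}(i)>w_{s-1}(i+1)$, so $w_{s-1}$ has a reduced word ending in $\sigma_i$. Braid relations therefore turn $\bar\rho_{s-1}$ into a word beginning with $\sigma_i$. Doubling that letter and undoing the braid relations gives $\gamma_{s-1}\sigma_i\bar\rho_{s-1}=\gamma_s\bar\rho_s$.

If $d(\gamma)=0$, the final word $\bar\rho_s$ is a reduced word for $(n,\dots,1)$, and so it represents $\Delta$. Hence $\gamma\Delta$ is sharp. ∎

**Remark.** The field $\mathbb K$ can be taken finite. The stabilizer of $(X_1(0),\dots,X_n(0))$ under the Artin action is then a finite-index subgroup of $B_n$ containing $\beta$. Step 4 applies to the closure of every braid in this subgroup, whether or not it is positive. All these links have meridional rank $n$.

## 3. Changing the braid axis

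In this section $\gamma=\sigma_{i_1}\cdots\sigma_{i_l}$ is a positive word with Demazure product $w$. We write
$$d=d(\gamma),\qquad m=n-d,\qquad c=n-2d.$$

View braids as paths of $n$-point configurations in $\mathbb C$, with $\sigma_i$ a counterclockwise exchange. The configurations contained in $\mathbb R$ form a contractible set, so any path with real endpoints determines a braid. Rotating a real configuration counterclockwise through $\pi$ gives $\Delta$.

Let $\{u_1(\varphi),\dots,u_n(\varphi)\}$, $0\le\varphi\le2\pi$, be a path from a real configuration $Q$ to $-Q$, representing a braid $\alpha$. Then the points
$$y_j(\varphi)=e^{\sqrt{-1}\,\varphi/2}\,u_j(\varphi)\tag{10}$$
form a loop of configurations representing $\alpha\Delta$. For large $R$, the closure of this braid is the link
$$\Big\{\Big(\sqrt{R^2-|y_j(\varphi)|^2}\;e^{\sqrt{-1}\,\varphi},\ y_j(\varphi)\Big)\Big\}\ \subset\ S^3=\{(x,y)\in\mathbb C^2:|x|^2+|y|^2=R^2\}.$$
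Its braid axis is the circle $\{x=0\}$. We will instead use the circle $\{y=0\}$ as the axis.

**Lemma 3.1.** *There are $k_0,\dots,k_{l+1}\in\{0,\dots,n\}$ such that*
$$k_0+k_{l+1}=n,\qquad k_s\ne i_s\quad(1\le s\le l),\qquad \sum_{s=0}^{l}|k_{s+1}-k_s|=c.$$

*Proof.* Choose $b$ with $r_w(n-b,b)=d$. Let $w_s$ be the Demazure product of the first $s$ letters, and put
$$f_s(k)=b+k-2r_{w_s}(k,b).$$
Then $f_0(k)=|k-b|$ and $f_l(n-b)=c$. For $k\ne i_s$ we have $f_s(k)=f_{s-1}(k)$.

For $k=i_s$ we have $w_s(k)>w_s(k+1)$, so $w_s(k)>b$ or $w_s(k+1)\le b$. In the first case $f_s(k-1)=f_s(k)-1$. In the second case $f_s(k+1)=f_s(k)-1$.

Set $k_{l+1}=n-b$. By these observations we can choose $k_s\ne i_s$, successively for $s=l,\dots,1$, such that
$$f_s(k_{s+1})=f_{s-1}(k_s)+|k_{s+1}-k_s|.$$
Finally set $k_0=b$, so that $f_0(k_1)=|k_1-k_0|$. Summing these equations proves the lemma. ∎

**Proposition 3.2.** *The closure of $\Delta_n\gamma$ has braid index at most $m$.*

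*Proof.* Let $Q_k=\{p-k-\tfrac12:1\le p\le n\}$. Exactly $k$ of its points are negative, and $Q_{n-k}=-Q_k$.

Represent $\gamma$ by the following path. Start at $Q_{k_0}$. For $s=1,\dots,l$, translate to $Q_{k_s}$ in unit steps, and then exchange the points in positions $i_s$ and $i_s+1$ counterclockwise along a thin ellipse. Finally, translate in unit steps to $Q_{k_{l+1}}=-Q_{k_0}$.

There are $c$ unit translations. In each of them exactly one point passes through $0$, moving from $\pm\frac12$ to $\mp\frac12$. Change the imaginary part of that point so that it follows a counterclockwise half circle about $0$. The real parts of all the points remain distinct, so the braid is unchanged.

Since $k_s\ne i_s$, the two points in each exchange lie on the same side of $0$. Fix the time parametrization, and make the ellipses so thin that $|\frac{d}{d\varphi}\arg u_j|<\frac12$ during the exchanges. An exchange makes no net change in any $\arg u_j$.

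Now no $u_j$ vanishes, and by (10) each $\arg y_j$ is strictly increasing. So the link is a closed braid with axis $\{y=0\}$. The total increase of $\arg y$ along the link is $n\pi+c\pi=2\pi m$. Hence this braid has $m$ strands. ∎

Let $\Delta'$ be the half twist on the middle $c$ strands $d+1,\dots,n-d$. It is trivial if $c\le1$.

**Lemma 3.3.** *A word representing $\Delta'$ can be obtained from $\gamma$ by deleting letters.*

*Proof.* Let $w'$ be the permutation that reverses $d+1,\dots,n-d$ and fixes the other numbers. The letters of $\gamma$ that cause swaps form a reduced word for $w$. By the subword property [BB, Theorem 2.2.2], it suffices to show that $w'\le w$ in the Bruhat order. By [BB, Theorem 2.1.5], this is equivalent to $r_w(a,b)\le r_{w'}(a,b)$ for all $a,b$.

If $a$ or $b$ lies outside $[d,n-d]$, then $r_{w'}(a,b)=\min(a,b)$ and the inequality is clear. Otherwise,
$$r_w(a,b)\le r_w(a,n-a)+\max(0,a+b-n)\le d+\max(0,a+b-n)=r_{w'}(a,b).\qquad∎$$

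For a braid $\beta$, let $\operatorname{sl}(\beta)$ be its exponent sum minus its number of strands. The torus link $T(m,m)$ is the closure of $\Delta_m^2$, and $\operatorname{sl}(\Delta_m^2)=m(m-2)$.

**Proposition 3.4.** *The closure of $\Delta_n\gamma$ is obtained from $T(m,m)$ by $\operatorname{sl}(\Delta_n\gamma)-m(m-2)$ oriented band moves.*

*Proof.* Choose $0<\epsilon_1<\dots<\epsilon_c<\lambda_1<\dots<\lambda_d$. The fixed points $\pm\lambda_j$, together with the moving points $\epsilon_je^{\sqrt{-1}\varphi/2}$, represent $\Delta'$. By (10), the closure $L_0$ of $\Delta_n\Delta'$ consists of the curves
$$y=\epsilon_je^{\sqrt{-1}\,\varphi}\quad(1\le j\le c),\qquad y=\pm\lambda_je^{\sqrt{-1}\,\varphi/2}\quad(1\le j\le d).$$
Parametrized by $\theta=\arg y$, these curves are
$$x=\sqrt{R^2-\epsilon_j^2}\;e^{\sqrt{-1}\,\theta},\qquad x=\sqrt{R^2-\lambda_j^2}\;e^{2\sqrt{-1}\,\theta}.$$
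So with respect to the axis $\{y=0\}$ there are $c+d=m$ strands, lying on concentric circles. The inner $d$ strands turn twice, and the others turn once. Exchanging $x$ and $y$ preserves the orientation of $S^3$. Hence $L_0$ is also the closure of the $m$-braid $\Delta_m^2\Delta_d^2$, where $\Delta_d^2$ is the full twist on the first $d$ strands.

Since $n=m+d$ and $c=m-d$, the two braids representing $L_0$ have the same value of $\operatorname{sl}$:
$$\binom n2+\binom c2-n=m(m-1)+d(d-1)-m.$$

Inserting a positive letter is an oriented band move that raises $\operatorname{sl}$ by one. Such insertions lead from $\Delta_m^2$ to $\Delta_m^2\Delta_d^2$. By Lemma 3.3, they also lead from $\Delta_n\Delta'$ to $\Delta_n\gamma$. ∎

## 4. The lower bound for the bridge index

We recall what we need from knot Floer homology. A knot $J$ has a finitely generated free complex $\mathcal C$ over $\mathbb F_2[U,V]$. It has a bigrading $(\operatorname{gr}_{\mathbf w},\operatorname{gr}_{\mathbf z})$ in which $U$ and $V$ have degrees $(-2,0)$ and $(0,-2)$. The $\mathbb F_2[V]$-module $H_*(\mathcal C/U)$ has rank one. The *torsion order* $\operatorname{Ord}(J)$ is the least $N\ge 0$ such that $V^N$ annihilates its torsion submodule.

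For rational $t=p/q\in(0,2)$, let $\mathcal R=\mathbb F_2[v^{1/q}]$. Let $\mathcal C_t$ be the complex over $\mathcal R$ obtained by setting $U=v^{2-t}$ and $V=v^t$. It is graded by
$$\operatorname{gr}_t=(1-\tfrac t2)\operatorname{gr}_{\mathbf w}+\tfrac t2\operatorname{gr}_{\mathbf z},$$
and $v$ has degree $-1$. Its homology modulo torsion is free of rank one, and $\Upsilon_J(t)$ is the degree of the generator.

We use the following published results.

1. The function $\Upsilon_J$ is continuous on $[0,2]$ and is a concordance invariant. It equals $-\tau(J)t$ near $0$. For $m\ge2$ and $2/m\le t\le4/m$, one has $\Upsilon_{T(m,m+1)}(t)=-\binom m2t+mt-2$ [OSS].
2. $\operatorname{Ord}(J)\le\operatorname{bridge}(J)-1$ [JMZ, Corollary 1.9].
3. If a knot $K$ is the closure of a quasipositive braid $\beta$, then $2\tau(K)-1=\operatorname{sl}(\beta)$ [Pl].
4. Suppose $K$ bounds a smooth connected oriented surface of genus $g$ in $B^4\#\overline{\mathbb{CP}}{}^2$, representing $m$ times a generator of second homology. Then $\Upsilon_K(t)\ge\Upsilon_{T(m,m+1)}(t)-gt$ for $0\le t\le1$. This is [Ze, Theorem 1.1], together with the formula preceding it, applied to a cobordism from the unknot.

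The next lemma is a version of [H, Proposition 1.3] that needs no assumption on the location of the first singularity of $\Upsilon$.

**Lemma 4.1.** *For every knot $J$, one has $\Upsilon_J(t)=-\tau(J)t$ for $0\le t\le2/\operatorname{bridge}(J)$.*

*Proof.* Let $N=\operatorname{Ord}(J)$. By the graded Smith normal form, $\mathcal C/U$ is a direct sum of a complex $\mathbb F_2[V]\xi$, with $\xi$ bihomogeneous, and of complexes
$$\mathbb F_2[V]\xrightarrow{V^a}\mathbb F_2[V],\qquad 0\le a\le N.$$
Fix a rational $t$ with $0<t<2/(N+1)$, so that $Nt<2-t$. In the same way, the complex $\mathcal C_t$ has a direct summand $\mathcal R\eta$ with $\operatorname{gr}_t(\eta)=\Upsilon_J(t)$.

Put $\overline{\mathcal R}=\mathcal R/(v^{2-t})$. Since $U$ maps to zero in this ring,
$$\mathcal C_t\otimes_{\mathcal R}\overline{\mathcal R}=(\mathcal C/U)\otimes_{\mathbb F_2[V]}\overline{\mathcal R}.$$
Let $H$ be the homology of this complex. On the right-hand side, $v^{Nt}$ annihilates the homology of each two-term summand. Hence $v^{Nt}H=v^{Nt}\overline{\mathcal R}\,\xi$. The left-hand side shows that $v^{Nt}H$ contains $v^{Nt}\overline{\mathcal R}\,\eta$.

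These two subspaces have the same finite dimension over $\mathbb F_2$, so they are equal. They are nonzero because $Nt<2-t$. Comparing their top degrees gives $\Upsilon_J(t)=\operatorname{gr}_t(\xi)$.

The element $\xi$ does not depend on $t$, so $\operatorname{gr}_t(\xi)$ is an affine function of $t$. By fact 1, $\Upsilon_J(t)=-\tau(J)t$ on $[0,2/(N+1)]$. Fact 2 completes the proof. ∎

Feller and Krcatovich [FK] force a singularity of $\Upsilon$ by means of a cobordism from the knot $T(m,m+1)$. Blowing up allows us to start from the link $T(m,m)$, which is what Proposition 3.4 provides.

**Proposition 4.2.** *Suppose a knot $K$ is obtained from $T(m,m)$ by $2\tau(K)-1-m(m-2)$ oriented band moves. Then every knot $J$ concordant to $K$ has $\operatorname{bridge}(J)\ge m$.*

*Proof.* The link $T(m,m)$ bounds $m$ complex linear discs through the origin of $B^4$. After blowing up the origin, these become disjoint discs in $B^4\#\overline{\mathbb{CP}}{}^2$. Each meets the exceptional sphere once, positively.

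Attach the bands in a collar of the boundary. This gives an oriented surface $\Sigma$ with boundary $K$, representing $m$ times a generator. It has no closed components and its boundary is connected, so it is connected. Its Euler characteristic is
$$m-\big(2\tau(K)-1-m(m-2)\big)=1-2\tau(K)+m(m-1).$$
Hence $g(\Sigma)=\tau(K)-\binom m2$.

For $m=1$ there is nothing to prove. For $m=2$ we get $\tau(J)=\tau(K)\ge1$, so $J$ is nontrivial.

For $m\ge3$, let $t=2/(m-1)$, so that $2/m<t\le\min(1,4/m)$. Facts 1 and 4 give
$$\Upsilon_J(t)=\Upsilon_K(t)\ge-\binom m2t+mt-2-\Big(\tau(K)-\binom m2\Big)t>-\tau(J)\,t.$$
By Lemma 4.1, $t>2/\operatorname{bridge}(J)$. That is, $\operatorname{bridge}(J)>m-1$. ∎

**Proof of Theorem A.** Let $m=n-d(\gamma)$. By Proposition 3.4 and fact 3, the knot $K$ satisfies the hypothesis of Proposition 4.2. So every knot concordant to $K$ has bridge index at least $m$. Together with Proposition 3.2, this gives
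$$m\le\operatorname{bridge}(K)\le\operatorname{braid}(K)\le m.\qquad∎$$

**Proof of Theorem C.** Multiplying a braid by a conjugate of some $\sigma_i$ is an oriented band move that raises $\operatorname{sl}$ by one. So $K$ is obtained from $T(n,n)$ by $\operatorname{sl}(\Delta_n^2\gamma)-n(n-2)$ oriented band moves. By fact 3, Proposition 4.2 applies with $m=n$. Since $\operatorname{braid}(K)\le n$, the theorem follows. ∎
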